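\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\rnd}{\mathrm{rnd}}
\newcommand{\blk}{\mathrm{blk}}
\newcommand{\iid}{\mathrm{iid}}

\title{Sharp Competition Complexity of Min-Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the min-prophet problem with $k$ copies, an online algorithm must select one
cost from $k$ independent copies of an instance, and is compared with the
expected minimum of one copy. Let $M$ bound the ratio between the smallest
expectation and the expected minimum. Azar and Biran found, up to constant
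factors and for $M$ not too small, how many copies give a competitive ratio of
$1+\epsilon$. We find this number exactly in the block model, and to within one
copy in random order, for all $M>1$ and $\epsilon>0$.

In the block model we give a formula for the optimal ratio with any number of
blocks. It also yields the optimal ratio for the max-prophet problem with $k$
blocks. In random order the answer is $\kappa$ or $\kappa+1$, where $\kappa$ is
the least positive integer with $\binom{2\kappa}{\kappa}\ge(M-1)/\epsilon$. Both
values occur, and for each fixed $\epsilon$ the answer is $\kappa$ once $M$ is
large enough. For i.i.d.\ instances we find the answer up to an additive
constant.
\end{abstract}

\section{Introduction}

A prophet inequality compares two players who face independent nonnegative
random variables $X_1,\dots,X_n$ with known distributions. An online algorithm
sees the values one at a time and must accept one of them on arrival, while a
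prophet sees them all before choosing. If the values are rewards, the algorithm
can secure half of the prophet's expectation \cite{KS}. If they are costs, no
constant ratio is possible, even for i.i.d.\ variables \cite{EHLM}.

Competition complexity measures this disadvantage by the additional input needed
to make up for it. The algorithm receives $k$ independent copies of the
instance, the prophet receives one, and we ask for the least $k$ that brings the
ratio within $\epsilon$ of $1$. Azar and Biran \cite{AB} introduced this question
for costs. Their bounds depend on the parameter
\[
 \frac{\min_i\E[X_i]}{\E[\min_iX_i]}
\]
of \cite{ABF}. For instances in which it is at most $M$, they showed that the
answer is $\Theta(\log\log(M/\epsilon))$ when the copies arrive in consecutive
blocks, and $\Theta(\log(M/\epsilon))$ when all observations arrive in random
order. In adversarial order, extra copies do not help in the worst case.

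The number of copies grows slowly, so the hidden constants matter. In random
order the upper and lower bounds of \cite{AB} differ by a factor of about $32$,
and this factor appears in the exponent of the error that $k$ copies can
achieve. The lower bounds also require $M$ to be bounded away from $1$. In this
work we remove the constant factors and cover every $M>1$.

\subsection{Our results}

Let $\rho_k(M)$ be the optimal competitive ratio with $k$ copies, and let
$K(M,\epsilon)$ be the $(1+\epsilon)$-competition complexity. A superscript
indicates the model. Put
\[
 R=\frac{M-1}{\epsilon},\qquad b_k=\binom{2k}{k}^{-1},\qquad
 \kappa=\min\Big\{k\ge1:\binom{2k}{k}\ge R\Big\}.
\]
By Stirling's formula, $\kappa=\frac12\log R+\frac14\log\log R+O(1)$ for $R\ge3$.
Table~\ref{tab} compares our bounds with the previous ones.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lcc@{}}
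\toprule
\textbf{Setting}&\textbf{Azar and Biran \cite{AB}}&\textbf{This paper}\\
\midrule
Random arrival&from $\frac12\log\frac M{4\epsilon}$ to
 $16\lceil\log\frac{3M}\epsilon\rceil$&$\kappa$ or $\kappa+1$\\
Block arrival&$\Theta(\log\log\frac M\epsilon)$&exact; equal to $\log\log R+O(1)$\\
i.i.d.&$\Theta(\log\log\frac M\epsilon)$&$\ln\ln R+O(1)$\\
\bottomrule
\end{tabular}
\caption{The $(1+\epsilon)$-competition complexity. The two expressions with
$O(1)$ assume $\epsilon\le1$ and $R\ge3$.}
\label{tab}
\end{table}

\begin{itemize}
\item \textbf{Prophet secretary model.} For every $k\ge1$ and $M>1$,
\[
 1+b_k(M-1)\le\rho_k^{\rnd}(M)\le1+b_{k-1}(M-1),
\]
so $K^{\rnd}\in\{\kappa,\kappa+1\}$. For all sufficiently large $k$, the lower
bound is the exact ratio whenever $b_k(M-1)\ge500/k^2$. For every $M$, it gives
$\rho_k^{\rnd}(M)-1$ up to a factor $1+O(1/k)$. Both the range $1/k^2$ and the
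error $1/k$ are optimal up to constants
(Theorems~\ref{thm:all}, \ref{thm:large} and~\ref{thm:rndlow}).

\item \textbf{Block model.} For $c>0$ define
\begin{equation}\label{eq:rec}
 a_0=0,\qquad a_{j+1}=c+2\sqrt{a_j},
\end{equation}
and for $j\ge1$ let $c_j$ be the unique $c$ for which $a_j=1$. Then
$\rho_1^{\blk}(M)=M$, and for every $k\ge2$ and $M>1$,
\begin{equation}\label{eq:block}
 \rho_k^{\blk}(M)=\min_{0<c\le c_{k-1}}\frac{1+cM}{a_k-a_{k-1}}
\end{equation}
(Theorems~\ref{thm:blkup} and~\ref{thm:blklow}). This determines $K^{\blk}$.
It also shows that the optimal ratio of the \emph{max}-prophet problem with $k$
blocks is $1/(1+c_k)$ (Corollary~\ref{cor:max}). For $k=1,2,3$ this is $1/2$,
$(2+\sqrt2)/4\approx0.854$ and about $0.987$.

\item \textbf{I.i.d.\ instances.} Here $K^{\iid}=\ln\ln R+O(1)$
(Theorem~\ref{thm:iid}). Non-identical distributions therefore need
asymptotically $1/\ln2$ times as many blocks.
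\end{itemize}

\subsection{Techniques}

As in \cite{AB}, our algorithms fall back on the last copy of the variable with
the smallest expectation, and our hard instances use rare large values to make
that copy a deadline. We compare the algorithm with the prophet separately at
each level of cost, following \cite{CSZ,BCDEFV}.

\paragraph{Prophet secretary model.}
The lower bound of \cite{AB} uses the event that all copies of the fallback
variable precede all copies of a cheaper variable. This event has probability
$b_k$. To match it on instances with many variables, we define the threshold by
a differential equation. Up to time $1/2$, the probability of having seen no
eligible value is then exactly $(1-t)^{k-1}$, whatever the instance. For the
exact ratio we use a second algorithm, with two thresholds that depend on how
close the instance is to having a single relevant variable. A deviation $\delta$
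from that case costs $O(\delta/k)$ at low levels, but it reduces the probability
of the fallback by a factor $e^{-\Omega(k\delta)}$.

\paragraph{Block model.}
We use a tight estimate for one block with one threshold. Under this estimate,
the tail of the selected cost is bounded by concave functions of the tail of the
prophet's cost. The recursion \eqref{eq:rec} makes all these functions tangent to
one line, and the points of tangency give the hard instance.

\subsection{Related work}

\paragraph{Min-prophet inequalities.}
Livanos and Mehta \cite{LM} obtained distribution-dependent guarantees for
i.i.d.\ costs. Azar, Biran and Fiat \cite{ABF} allowed several selections. For
costs in $[1,b]$, Li and Wu \cite{LW} proved the ratio $\Theta(\sqrt b)$ in
general, and $b^{(1-1/n)^n}$ for i.i.d.\ variables. Our i.i.d.\ upper bound uses a
shifted form of their H\"older recursion, and our i.i.d.\ lower bound refines the
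heavy-tailed examples of \cite{LW,AB}. The first nontrivial case of
\eqref{eq:block}, namely $\rho_2^{\blk}(M)=\sqrt M$, is essentially Hill's
inequality for bounded variables \cite{Hill}. Correa et al.\ \cite{CFJ} recently
derived that inequality from a differential equation for the value of a single
threshold.

\paragraph{Competition complexity for max-prophet.}
The notion goes back to Bulow and Klemperer \cite{BK}. The complexity is
$\Theta(\log\log(1/\epsilon))$ for i.i.d.\ rewards \cite{BCDV} and in the block
model \cite{BCDEFV}, and it is $\Theta(\sqrt{\log(1/\epsilon)})$ in random order
\cite{EG}. Brustle et al.\ \cite{BCDEFV} obtained the ratio $4/5$ for two blocks.
They also showed that one threshold per block is optimal in the worst case, by a
reduction to two-point variables that arrive from worst to best. Our hard block
instance has this form. Cruz-Ossa et al.\ \cite{CPV} treat multiple selections.
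Differential equations were used by Peng and Tang \cite{PT} to design arrival
times in the order selection problem.

\subsection{Organization}
Section~\ref{sec:pre} gives the definitions and two reductions.
Sections~\ref{sec:all} and~\ref{sec:large} present the algorithms for random
order, and Section~\ref{sec:rndlow} gives the lower bounds.
Sections~\ref{sec:blkup} and~\ref{sec:blklow} solve the block model.
Section~\ref{sec:iid} treats i.i.d.\ instances.

\section{Preliminaries}\label{sec:pre}

We write $\log$ for the base-$2$ logarithm and $\ln$ for the natural logarithm.

\paragraph{Instances and competition complexity.}
An instance consists of independent nonnegative variables $X_1,\dots,X_n$. We
assume $n\ge2$, since $n=1$ is trivial, and put $Y=\min_iX_i$. Fix $M>1$. We
consider instances with $0<\min_i\E[X_i]\le M\,\E[Y]<\infty$, and in upper bounds
we normalize so that
\[
 \E[Y]=1,\qquad\E[X_1]\le M.
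\]
The algorithm knows the distributions and observes $k$ independent copies of each
variable, together with their identities. It must accept one observation when it
arrives. The number $\rho_k(M)$ is the supremum, over these instances, of the
least possible $\E[\ALG]/\E[Y]$. It is nondecreasing in $M$. Finally,
$K(M,\epsilon)=\min\{k\ge1:\rho_k(M)\le1+\epsilon\}$.

\paragraph{Arrival models.}
In the \emph{prophet secretary model} the $nk$ observations arrive in uniformly
random order. In the \emph{block model} they arrive in $k$ consecutive blocks,
each containing one copy of every variable. The orders within the blocks are
arbitrary and are fixed before the values are drawn. Our block algorithm does not
need to know these orders, and our lower bound holds even if it does.

\paragraph{Ranks.}
To break ties, attach an independent uniform label to each observation and order
the pairs (value, label) lexicographically. The \emph{rank} of a pair is the
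expected number of smaller pairs in a fresh copy of the instance. For
$\lambda\in[0,n]$ let $f_i(\lambda)$ be the probability that $X_i$ has rank at
most $\lambda$. The rank of a uniformly chosen variable is uniform on $[0,n]$, so
\[
 \sum_if_i(\lambda)=\lambda.
\]
In particular each $f_i$ is nondecreasing and $1$-Lipschitz. Put
\[
 S(\lambda)=\prod_i(1-f_i(\lambda)),\qquad\Lambda(x)=\sum_i\Pr[X_i\le x].
\]
Almost surely, an observation has value at most $x$ exactly when it has rank at
most $\Lambda(x)$. Hence $\Pr[Y>x]=S(\Lambda(x))$. Also $1-S(\lambda)\le\lambda$.

\paragraph{Eligibility rules.}
Each of our algorithms declares certain observations \emph{eligible}. The
\emph{candidate} is the first eligible observation that arrives strictly before
the last copy of $X_1$. The algorithm accepts the candidate if it exists and has
value at most $M$. Otherwise it accepts the last copy of $X_1$. Let $Q(\lambda)$
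be the probability that the candidate exists and has rank at most $\lambda$.

\begin{lemma}\label{lem:levels}
We have $\E[\ALG]\le M-\int_0^MQ(\Lambda(x))\,dx$. In particular, if
$0\le\beta\le1$ and
\begin{equation}\label{eq:goal}
 Q(\lambda)\ge(1-\beta)(1-S(\lambda))\qquad\text{for all }\lambda,
\end{equation}
then $\E[\ALG]\le1+\beta(M-1)$.
\end{lemma}
\begin{proof}
Let $Z$ be the value of the candidate, or $\infty$ if there is none. The decision
to take the last copy of $X_1$ is independent of its value. Thus
$\E[\ALG]\le\E[\min\{Z,M\}]$, which is the first assertion. The second follows
from $\int_0^M\Pr[Y\le x]\,dx\ge M-1$.
\end{proof}

\begin{lemma}\label{lem:deadline}
Let $X_1\equiv M$, let $X_2,\dots,X_n$ take values in $[0,M]$, and let $\E[Y]=1$.
In random order, or in a fixed block order, let $V$ be the least expected cost of
an algorithm that stops no later than the last copy of $X_1$. Then
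$\rho_k(M)\ge V$ in the corresponding model.
\end{lemma}
\begin{proof}
For $i\ge2$, replace $X_i$ by $H=M\eta^{-nk}$ independently with probability
$\eta\in(0,1)$. Every expectation is now at least $M$, and the expected minimum
lies in $[1,1+n\eta M]$. The new instance therefore has parameter at most $M$.

After the last copy of $X_1$, all remaining values equal $H$ with probability at
least $\eta^{nk}$, so continuing costs at least $M$. Hence some optimal algorithm
stops by that copy. We can run it on the original instance by making the
replacements ourselves, and the true cost is never larger than the simulated one.
So $\rho_k(M)\ge V/(1+n\eta M)$. Let $\eta\to0$.
\end{proof}

\section{Algorithm for random order}\label{sec:all}

We first prove an upper bound that holds for every number of copies.

\paragraph{Arrival times.}
Give the observations independent uniform arrival times in $[0,1]$. The algorithm
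can simulate these by sorting $nk$ uniform variables. Suppose that a copy of $X_i$
arriving at time $t$ is eligible when its rank is at most $\lambda_i(t)$. Define
\[
 p_i(t)=f_i(\lambda_i(t)),\quad P_i(t)=\int_0^tp_i,\quad r_i=1-P_i,\quad
 \sigma=\prod_ir_i^k,\quad D(t)=\frac{t-P_1(t)}{r_1(t)}\le t.
\]
Fix a copy of $X_i$ that arrives at time $t$. With probability $\sigma/r_i$, no
other eligible observation has arrived before it. Given this, each other copy of
$X_1$ has already arrived with probability $D$, independently. Put $k_1=k-1$, and
$k_i=k$ for $i\ge2$. Then
\begin{equation}\label{eq:Q}
 Q(\lambda)=\sum_i\int_0^1k\,f_i(\min\{\lambda,\lambda_i(t)\})\,
 \frac{\sigma}{r_i}\,(1-D^{k_i})\,dt.
\end{equation}
Let $\varphi$ be the probability that there is no candidate. Integrating over the
arrival time of the last copy of $X_1$ gives
\begin{equation}\label{eq:phi}
 \varphi=\int_0^1k\,(t-P_1)^{k-1}\prod_{i\ge2}r_i^k\,dt.
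\end{equation}

\paragraph{Algorithm.}
Let $k\ge2$, and put $m=k-1$, $\gamma=m/k$ and $h(t)=\gamma/(1-t)$. All variables
use the same threshold $\lambda(t)$. With $g_i=p_i/r_i$, it is defined by
\begin{equation}\label{eq:track}
 \sum_ig_i(t)=h(t)\quad(0\le t\le\tfrac12),\qquad
 \lambda(t)=\lambda(\tfrac12)\quad(\tfrac12\le t\le1).
\end{equation}

\begin{theorem}\label{thm:all}
For every $k\ge1$ and $M>1$, we have $\rho_k^{\rnd}(M)\le1+b_{k-1}(M-1)$.
\end{theorem}

For $k=1$ it suffices to accept $X_1$. For $k\ge2$ we check that the rule is well
defined, bound the prophet's tail at each threshold, and then bound $\varphi$.

\begin{claim}\label{clm:track}
There is a continuous nondecreasing $\lambda(\cdot)$ satisfying \eqref{eq:track},
and $\lambda(0)=\gamma$. Moreover $\sigma(t)\ge(1-t)^m$, with equality for
$t\le1/2$.
\end{claim}
\begin{proof}
For $P\in[0,3/4]^n$, the function $\lambda\mapsto\sum_if_i(\lambda)/(1-P_i)$ has
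slope between $1$ and $4$. It increases from $0$ to at least $2$, which exceeds
$h(t)$ for $t\le1/2$. So it equals $h(t)$ at a unique point $\lambda(t,P)$, which
is Lipschitz in $(t,P)$. The system $P_i'=f_i(\lambda(t,P))$, $P(0)=0$, therefore
has a solution on $[0,1/2]$, with $0\le P_i\le t$. Clearly $\lambda(0)=\gamma$.

Differentiating \eqref{eq:track} gives, almost everywhere,
\[
 \sum_i\frac{p_i'}{r_i}=h'-\sum_ig_i^2\ge h'-h^2>0.
\]
Hence $\lambda'>0$ almost everywhere on $[0,1/2]$. On this interval
$(\ln\sigma)'=-kh$, so $\sigma=(1-t)^m$.

Finally put $\alpha_i=g_i(1/2)/2$, so that $\sum_i\alpha_i=\gamma$. For
$t=(1+z)/2$ with $z\in[0,1]$,
\begin{equation}\label{eq:frozen}
 r_i(t)=r_i(\tfrac12)(1-z\alpha_i).
\end{equation}
Since $\prod_i(1-z\alpha_i)\ge1-z\gamma\ge(1-z)^\gamma$, we get
$\sigma(t)\ge2^{-m}(1-z)^m=(1-t)^m$.
\end{proof}

\begin{claim}\label{clm:tail}
For $0\le u\le1/2$, we have $S(\lambda(u))\ge(1-u)^m/k$.
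\end{claim}
\begin{proof}
Put $A=(1-u)^m/k$ and $w_i=g_i(u)/h(u)$. Since $\sum_iw_i=1$, it suffices to show
that $p_i(u)\le1-A^{w_i}$ for every $i$. Each $g_j$ is nondecreasing, so
\[
 -\ln r_i(u)=\int_0^u\Big(h-\sum_{j\ne i}g_j\Big)dt
 \ge-\gamma\ln(1-u)-u\,h(u)(1-w_i).
\]
With $\chi=\gamma(1-u)^{-1/k}$ and $\theta=u\,h(u)$, this gives
\[
 p_i(u)=w_i\,h(u)\,r_i(u)\le\chi\,w_i\,e^{\theta(1-w_i)}.
\]
Let $\nu=\ln(1/A)$, and let $\xi$ have density $e^{-x}/(1-A)$ on $[0,\nu]$. Then
$\E[\xi]=1-\nu/(e^\nu-1)$, and Jensen's inequality gives
\[
 1-A^w=w(1-A)\,\E[e^{(1-w)\xi}]\ge(1-A)\,w\,e^{(1-w)\E[\xi]}.
\]
It remains to prove that
\[
 \chi+A\le1\qquad\text{and}\qquad\theta+\frac{\nu}{e^\nu-1}\le1.
\]
Both left sides are convex functions of $\ell=-\ln(1-u)\in[0,\ln2]$. For the
second, note that $\theta=\gamma(e^\ell-1)$, that $\nu=\ln k+m\ell$, and that
$x/(e^x-1)$ is convex for $x>0$. So we only check the endpoints. At $\ell=0$ we
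have $\chi+A=1$ and $\theta=0$. At $\ell=\ln2$ we have
$\chi\le\gamma(1+1/k)=1-1/k^2$ and $A\le1/k^2$, since $k\le2^m$. There we also
have $\theta=1-1/k$ and
\[
 \frac\nu{e^\nu-1}\le\frac{2m\ln2}{\frac34k2^m}\le\frac{4\ln2}{3k}<\frac1k.
 \qedhere
\]
\end{proof}

\begin{claim}\label{clm:fail}
We have $\varphi\le b_{k-1}$.
\end{claim}
\begin{proof}
Let $I_j=\int_0^1(1-z^2)^j\,dz$. Then $I_0=1$, $I_j=\frac{2j}{2j+1}I_{j-1}$ and
\[
 \frac k2\,4^{-m}I_m=\int_0^{1/2}kt^m(1-t)^m\,dt=b_k.
\]
For $t\le1/2$ we have $(1-P_1/t)^m\le(1-2P_1)^m\le r_1^{2m}\le r_1^k$. The
integrand of \eqref{eq:phi} is then at most $kt^m\sigma$, so $[0,1/2]$ contributes
at most $b_k$.

For $t=(1+z)/2$, write $a=\alpha_1$ and $1+s=1/r_1(1/2)$. From
$P_1(1/2)\le p_1(1/2)/2=a\,r_1(1/2)$ we obtain $0\le s\le a\le\gamma$. By
\eqref{eq:frozen},
\[
 t-P_1=\frac{L}{2(1+s)},\qquad
 \prod_{i\ge2}r_i^k\le2^{-m}(1+s)^ke^{-kz(\gamma-a)},
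\]
where $L=1+z-2za-(1-z)s\ge0$. Thus $[1/2,1]$ contributes at most
$(b_k/I_m)\int_0^1J\,dz$, where
\[
 J=(1+s)L^me^{-mz+kza}.
\]
Since $b_{k-1}=(4-2/k)b_k$, it suffices to show that
\begin{equation}\label{eq:J}
 \int_0^1J\,dz\le(3-2/k)I_m.
\end{equation}

We use $1+s\le e^s$ and $L\le e^{L-1}$. For $m=1$ they give
$J\le e^{sz}\le e^{z/2}$, and $2(\sqrt e-1)<4/3=2I_1$. For $m\ge2$, write
\[
 J=\big[(1+s)L^2e^{-2z+3za}\big]\,\big[Le^{-z+za}\big]^{m-2}.
\]
The first bracket is at most $\exp(s-za-2(1-z)s)\le1$, because $s\le a$. Since
$L\le(1+z)(1-za)$, the second is at most $(1+z)e^{-z}$. This in turn is at most
$1-z^2/4$, because
\[
 1-(1+z)e^{-z}=z^2\int_0^1xe^{-zx}\,dx\ge(1-2/e)z^2.
\]
Therefore $\int_0^1J\,dz\le\min\{1,2I_{m-2}\}$. For $m=2,3,4$ the right side of
\eqref{eq:J} is $56/45$, $8/7$ and $1664/1575$, each larger than $1$. For $m\ge5$,
\[
 2I_{m-2}\le\frac{2m}{m-1}I_m\le\frac52I_m\le(3-2/k)I_m.\qedhere
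\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We verify \eqref{eq:goal} with $\beta=b_m$. For $\lambda\ge\lambda(1/2)$ we have
$Q(\lambda)=1-\varphi\ge1-\beta$.

Next let $\lambda=\lambda(u)$ with $u\in[0,1/2]$. The $r_i$ are nonincreasing, so
\[
 \sum_i\frac{f_i(\min\{\lambda,\lambda(t)\})}{r_i(t)}\ge h(\min\{t,u\}).
\]
Let $U$ have density $m(1-t)^{m-1}=k(1-t)^mh(t)$ on $[0,1]$, and put
$\psi(t)=\min\{1,\frac{1-t}{1-u}\}$. By \eqref{eq:Q} and Claim~\ref{clm:track},
\[
 Q(\lambda)\ge\E[(1-U^m)\psi(U)]\ge\E[1-U^m]\,\E[\psi(U)]
 =(1-b_m)\Big(1-\frac{(1-u)^m}k\Big).
\]
The second step is Chebyshev's inequality for two nonincreasing functions.
Claim~\ref{clm:tail} now gives \eqref{eq:goal}.

For $\lambda\le\gamma$, the same calculation with $u=0$ and an extra factor
$\lambda/\gamma$ gives $Q(\lambda)\ge(1-b_m)\lambda\ge(1-b_m)(1-S(\lambda))$.
Lemma~\ref{lem:levels} completes the proof.
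\end{proof}

\section{Random order: an optimal algorithm for many copies}\label{sec:large}

For large $k$ we can remove the remaining factor $b_{k-1}/b_k<4$.

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and $M>1$:
\begin{enumerate}
\item[(a)] $\rho_k^{\rnd}(M)\le1+e^{12/k}b_k(M-1)$;
\item[(b)] if $b_k(M-1)\ge500/k^2$, then $\rho_k^{\rnd}(M)\le1+b_k(M-1)$.
\end{enumerate}
\end{theorem}

In this section $k$ is sufficiently large and $b=b_k\ge4^{-k}$. All $o(\cdot)$
terms refer to $k\to\infty$ and are uniform over instances. We have not tried to
make $k_0$ small.

\paragraph{Algorithm.}
Define
\[
 y(\lambda)=1-\max_if_i(\lambda),\qquad d(\lambda)=\lambda-\max_if_i(\lambda).
\]
The function $y$ is nonincreasing, $d$ is nondecreasing, and $\lambda=1-y+d$.
There are therefore unique ranks $\lambda_1,\lambda_2$ with
\[
 y(\lambda_1)=2d(\lambda_1),\qquad d(\lambda_2)=8y(\lambda_2).
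\]
Put $\delta=d(\lambda_1)\in[0,1/2]$ and $y_2=y(\lambda_2)$. Then
\begin{equation}\label{eq:two}
 \lambda_1=1-\delta,\qquad\lambda_2=1+7y_2,\qquad
 \delta/8\le y_2\le2\delta,\qquad\lambda_2-\lambda_1\le15\delta.
\end{equation}
Let $*$ be an index maximizing $f_i(\lambda_1)$. Thus $f_*(\lambda_1)=1-2\delta$,
and $\sum_{i\ne*}f_i$ equals $\delta$ at $\lambda_1$ and is at most $16\delta$ at
$\lambda_2$.

Let $t_1=k^{-1/2}$. Take $t_0=3/k^2$ for part (a), and $t_0=0$ for part (b). The
threshold is $\lambda_1$ until time $t_1$ and $\lambda_2$ afterwards, except that
copies of $X_*$ are ineligible before time $t_0$. Put $\beta=be^{4kt_0}$.

\begin{claim}\label{clm:A}
We have $\varphi\le b\exp(3kt_0-k\delta/100)$.
\end{claim}
\begin{proof}
Let $j$ maximize $f_i(\lambda_2)$, and put $\eta=t_0+15\delta t_1=o(1)$. Compared
with using $\lambda_2$ throughout, the rule lowers $\sum_iP_i$ by at most $\eta$.
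Hence
\[
 t-P_j(t)\le y_2t+\eta,\qquad\sum_{i\ne j}P_i(t)\ge8y_2t-\eta.
\]
Suppose $j=1$. Since $xe^{-8x}\le1/(8e)$, the integrand of \eqref{eq:phi} is at
most
\[
 k\big[(y_2t+\eta)e^{-8y_2t+\eta}\big]^{k-1}\le k\,20^{1-k}\le be^{-k},
\]
which suffices.

Suppose $j\ne1$. We use $(t-P_1)^{k-1}\le t^{k-1}e^{-(k-1)P_1}$ and
$r_j\le a-t$, where $a=1+y_2+\eta$. Let $B$ have the
$\operatorname{Beta}(k,k+1)$ distribution. Then
\[
 \varphi\le e^{k\eta}\int_0^akt^{k-1}(a-t)^ke^{-8(k-1)y_2t}\,dt
 \le e^{k\eta}a^{2k}\,b\,\E\big[e^{-8(k-1)y_2B}\big].
\]
If $G$ is an independent Gamma variable of shape $2k+1$, then $BG$ is Gamma of
shape $k$. For $\theta\ge0$, Jensen's inequality therefore gives
\[
 \E[e^{-\theta B}]\le\E[e^{-\theta BG/(2k+1)}]=\Big(1+\frac\theta{2k+1}\Big)^{-k}.
\]
Also $a^2\le(1+3y_2)e^{2\eta}$, since $y_2\le1$. It follows that
\[
 \varphi\le be^{3k\eta}\Big(\frac{1+3y_2}{1+3.5y_2}\Big)^k
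 \le b\exp(3k\eta-ky_2/9).
\]
The claim follows from $y_2\ge\delta/8$ and $t_1=o(1)$.
\end{proof}

\begin{claim}\label{clm:B}
For $\lambda\ge\lambda_1$, we have
$Q(\lambda)\ge(1-\beta)(1-S(\lambda))+\beta-\varphi$.
\end{claim}
\begin{proof}
The assertion is $Q(\lambda)\ge1-\varphi-(1-\beta)S(\lambda)$. For
$\lambda\ge\lambda_2$ it holds because $Q(\lambda)=1-\varphi$.

Let $\lambda_1\le\lambda\le\lambda_2$. For $t\ge t_1$ we have
$\sigma/r_i\le\exp(-(k-1)(t_1/2-t_0))=o(1/k)$. By \eqref{eq:Q} and
\eqref{eq:two}, $Q(\lambda_2)-Q(\lambda)=o(\delta)$. It thus suffices to show that
$S(\lambda_2)\ge16^{-9}\delta$. If $y_2\le1/16$, then
$S(\lambda_2)\ge y_2(1-8y_2)\ge\delta/16$. Otherwise all $f_i(\lambda_2)$ are
below $15/16$, and their sum is at most $8$. Since $1-x\ge16^{-16x/15}$ on
$[0,15/16]$, we then have $S(\lambda_2)\ge16^{-9}$.
\end{proof}

For $\lambda\le\lambda_1$, equation \eqref{eq:Q} reads
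$Q(\lambda)=\sum_if_i(\lambda)W_i$. Here $W_i$ is the integral of
$k(\sigma/r_i)(1-D^{k_i})$ over $[t_0,1]$ if $i=*$, and over $[0,1]$ otherwise.

\begin{claim}\label{clm:C}
We have $W_*\ge1-\beta+\delta/2$, and $W_i\ge1+\delta/2-2/k+0.9kt_0$ for $i\ne*$.
\end{claim}
\begin{proof}
Let $i\ne*$. For $t\le t_1$,
\[
 \prod_jr_j\ge1-\sum_jP_j\ge1-\delta t_0-(1-\delta)(t-t_0)^+.
\]
Integrating over $[0,t_1]$ only, we obtain
\begin{align*}
 W_i&\ge(1-t_1^{k-1})\Big(kt_0(1-\delta t_0)^k
   +\frac{k\,[(1-\delta t_0)^{k+1}-o(1/k)]}{(k+1)(1-\delta)}\Big)\\
 &\ge0.9kt_0+(1+\delta)\big(1-1/k-o(1/k)-o(\delta)\big).
\end{align*}
As $\delta\le1/2$, this gives the bound on $W_i$.

For $W_*$, write $t=t_0+s$. If $t\le t_1$, then $r_*\ge(1-s)(1+2\delta s)$ and
$\prod_{i\ne*}r_i\ge1-\delta t$. If $t>t_1$, then $r_*\ge1-s$ and
$\prod_{i\ne*}r_i^k\ge1-16k\delta$. Taking logarithms in the first case, we get
\[
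 \frac\sigma{r_*}\ge(1-s)^{k-1}\cdot
 \begin{cases}1+0.9k\delta s-2k\delta t_0,&t\le t_1,\\
 1-16k\delta,&t>t_1.\end{cases}
\]
Let $\omega(t)$ be either $1$ or $1-t^k$. We have
\[
 \int_0^{t_1-t_0}k^2s(1-s)^{k-1}\omega(t_0+s)\,ds=1-o(1),\qquad
 kt_0+k(1-t_1+t_0)^k=o(1).
\]
Therefore
\begin{equation}\label{eq:W}
 \int_{t_0}^1k\frac\sigma{r_*}\,\omega\,dt
 \ge\int_0^{1-t_0}k(1-s)^{k-1}\omega(t_0+s)\,ds+\frac\delta2.
\end{equation}
If $*\ne1$, take $\omega=1-t^k$. The left side of \eqref{eq:W} is at most $W_*$,
and the integral on the right is at least
\[
 1-\int_{-t_0}^1k(1-s)^{k-1}(s+t_0)^k\,ds=1-b(1+t_0)^{2k}\ge1-\beta.
\]
If $*=1$, take $\omega=1$. Since $k(\sigma/r_1)D^{k-1}$ is the integrand of
\eqref{eq:phi}, we get $W_*\ge1-t_0^k+\delta/2-\varphi$. Finally,
$\varphi+t_0^k\le be^{3kt_0}+bkt_0\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For (a) we have $\beta=be^{12/k}$. Claim~\ref{clm:C} gives $W_i\ge1-\beta$ for all
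$i$, so \eqref{eq:goal} holds for $\lambda\le\lambda_1$.
Claims~\ref{clm:A} and~\ref{clm:B} give it for $\lambda\ge\lambda_1$. Apply
Lemma~\ref{lem:levels}.

For (b) we have $\beta=b$. Put $\Gamma(\lambda)=Q(\lambda)-(1-b)(1-S(\lambda))$.
By Lemma~\ref{lem:levels} and its proof, it suffices to show that
$\int_0^M\Gamma(\Lambda(x))\,dx\ge0$. The three claims give
\[
 \Gamma(\lambda)\ge
 \begin{cases}
 \delta\lambda/2-(2/k)\min\{\delta,\lambda\},&\lambda\le\lambda_1,\\
 b(1-e^{-k\delta/100}),&\lambda\ge\lambda_1.
 \end{cases}
\]
If $\delta\ge4/k$, then $\Gamma\ge0$ everywhere. Otherwise $\Gamma\ge-2\delta/k$
everywhere, and $\Gamma(\lambda)\ge bk\delta/103$ for $\lambda\ge1/2$. For
$x\ge2$, Markov's inequality gives $\Lambda(x)\ge\Pr[Y\le x]\ge1/2$. Hence
\[
 \int_0^M\Gamma(\Lambda(x))\,dx\ge\delta\Big(\frac{(M-2)bk}{103}-\frac4k\Big)\ge0,
\]
because $(M-2)b\ge500/k^2-b\ge412/k^2$.
\end{proof}

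\section{Lower bound for random order}\label{sec:rndlow}

Part (a) below is the argument of \cite{AB}, with the rare large value separated
out by Lemma~\ref{lem:deadline}. Part (b) shows that a third variable makes the
problem strictly harder when the error is small. Thus neither the error
$O(1/k)$ nor the range $\Omega(1/k^2)$ in Theorem~\ref{thm:large} can be improved
by more than a constant factor.

\begin{theorem}\label{thm:rndlow}
Let $M>1$ and $k\ge1$, and put $\zeta=b_k(M-1)$.
\begin{enumerate}
\item[(a)] We have $\rho_k^{\rnd}(M)\ge1+\zeta$.
\item[(b)] If $k\ge3$ and $\zeta\le1/(4k^2)$, then
$\rho_k^{\rnd}(M)\ge1+(1+\frac1{4k})\zeta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:deadline}. For (a), take $X_1\equiv M$ and $X_2\equiv1$.
With probability $b_k$ all copies of $X_1$ arrive first, and the algorithm pays
$M$.

For (b), put $v=1+\zeta<M$ and $p=\zeta/v$. Take $X_1\equiv M$ and $X_2\equiv v$,
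and let $X_3$ equal $0$ with probability $p$ and $M$ otherwise. Then $\E[Y]=1$.
Consider the policy that stops at the first zero, the first copy of $X_2$, or the
last copy of $X_1$, whichever comes first. Let $U$ be its expected cost when
$a\ge1$, $j$ and $l$ copies of the three variables remain, with $a,j,l\le k$.

The policy pays $M$ with probability at least $(1-kp)/\binom{k+j}j$. In
expectation $l/(j+1)$ copies of $X_3$ precede all copies of $X_2$, so it pays $0$
with probability at most $pk/(j+1)$. Put $\theta=(1-b_k)(1-k\zeta)$. Since
$b_k\le1/(4k)$, we have $\theta\ge1-1/(2k)$. Using $M-v=\zeta(1-b_k)/b_k$, we get
\begin{equation}\label{eq:U}
 U-v\ge\zeta\bigg(\frac\theta{b_k\binom{k+j}j}-\frac k{j+1}\bigg).
\end{equation}
The quantity $\binom{k+j}j/(j+1)$ is nondecreasing in $j$, and it equals
$1/(2kb_k)$ at $j=k-1$. As $\theta\ge1/2$, it follows that $U\ge v$ whenever
$j\le k-1$. Also $0\le U\le M$. So at every arrival the policy takes the cheaper
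of stopping and continuing with the same policy, and by backward induction it is
optimal. Taking $j=k$ in \eqref{eq:U}, its cost is at least
\[
 1+\zeta\Big(\theta+\frac1{k+1}\Big)\ge1+\Big(1+\frac1{4k}\Big)\zeta.\qedhere
\]
\end{proof}

\begin{corollary}
For all $M>1$ and $\epsilon>0$, we have
$K^{\rnd}(M,\epsilon)\in\{\kappa,\kappa+1\}$. The value is $\kappa$ if
$\kappa\ge k_0$ and $\epsilon\ge500/\kappa^2$. It is $\kappa+1$ if $\kappa\ge3$
and $\epsilon=b_\kappa(M-1)\le1/(4\kappa^2)$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:all} and~\ref{thm:rndlow}(a).
For the second, apply Theorem~\ref{thm:large}(b) with $k=\kappa$ and with
$1+\epsilon/b_\kappa\ge M$ in place of $M$. The third follows from
Theorem~\ref{thm:rndlow}(b).
\end{proof}

\section{Block model: an optimal algorithm}\label{sec:blkup}

Fix $k\ge2$ and $0<c\le c_{k-1}$, and let $a_j$ be given by \eqref{eq:rec}. The
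numbers $a_j$ are strictly increasing in $j$. For $j\ge1$ they are also continuous
and strictly increasing in $c$. Put $s_j=\sqrt{a_j}$ and $\Delta_j=a_j-a_{j-1}$.
Then $0=s_0<\dots<s_{k-1}\le1$ and $\Delta_{j+1}=2(s_j-s_{j-1})$.

\paragraph{Algorithm.}
For $1\le i\le k-1$, choose $\lambda_i$ so that
\[
 S(\lambda_i)=q_i,\qquad\text{where}\quad
 q_i=\frac{\Delta_{k-i}}{\Delta_{k-i+1}}=\frac{s_{k-i}+s_{k-i-1}}2\in(0,1).
\]
The $q_i$ decrease, so the $\lambda_i$ increase. An observation in block $i<k$ is
eligible if its rank is at most $\lambda_i$. Nothing in block $k$ is eligible.

\begin{theorem}\label{thm:blkup}
For every $\lambda$, this rule satisfies $1-Q(\lambda)\le(c+S(\lambda))/\Delta_k$.
Consequently $\rho_k^{\blk}(M)\le(1+cM)/\Delta_k$.
\end{theorem}
\begin{proof}
Fix $\lambda$ and put $y=S(\lambda)$. Consider a block $j$ with
$\lambda_j>\lambda$, and number its variables in order of arrival. The probability
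that it contains an eligible observation, the first of which has rank at most
$\lambda$, is
\[
 \sum_lf_l(\lambda)\prod_{l'<l}(1-f_{l'}(\lambda_j))
 \ge\frac{q_j}y\sum_lf_l(\lambda)\prod_{l'<l}(1-f_{l'}(\lambda))
 =q_j\Big(\frac1y-1\Big).
\]
The inequality holds because the ratios $(1-f_l(\lambda_j))/(1-f_l(\lambda))$ are
at most $1$ and have product $q_j/y$.

The first $j$ blocks contain no eligible observation with probability
$q_1\cdots q_j=\Delta_{k-j}/\Delta_k$. Let $i$ be the number of thresholds that
are at most $\lambda$. A candidate in the first $i$ blocks has rank at most
$\lambda$. If $i=k-1$, we get $1-Q(\lambda)=c/\Delta_k$. Otherwise $y>0$, and
\begin{align*}
 \Delta_k(1-Q(\lambda))
 &\le\Delta_{k-i}-\Big(\frac1y-1\Big)\sum_{j=i+1}^{k-1}\Delta_{k-j}
 =a_{k-i}-\frac{a_{k-i-1}}y\\
 &\le a_{k-i}-2\sqrt{a_{k-i-1}}+y=c+y.
\end{align*}
Integrating over $x\in[0,M]$ with $\lambda=\Lambda(x)$, and using
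Lemma~\ref{lem:levels}, gives the bound on the ratio.
\end{proof}

\section{Lower bound for the block model}\label{sec:blklow}

Lemma~\ref{lem:deadline}, with $X_1$ arriving first, gives $\rho_1^{\blk}(M)=M$.
The next theorem completes the proof of \eqref{eq:block}.

\begin{theorem}\label{thm:blklow}
For every $k\ge2$ and $M>1$, there is $c\in(0,c_{k-1})$ such that
$\rho_k^{\blk}(M)\ge(1+cM)/\Delta_k$.
\end{theorem}
\begin{proof}
Let $0<c<c_{k-1}$, so that $s_{k-1}<1$. Put $d_1=1$, and $d_j=s_{j-1}d_{j-1}$ for
$2\le j\le k-1$. Define $u_1>\dots>u_k>0$ by
\[
 u_k=\frac{s_{k-1}d_{k-1}}{1-s_{k-1}},\qquad u_j=u_{j+1}+d_j.
\]
Note that $u_k=s_{k-1}u_{k-1}$. In each block the variables $X_1,\dots,X_{k+1}$
arrive in this order. We take $X_1\equiv u_1$ and, for $2\le l\le k$,
\[
 X_l=\begin{cases}u_1&\text{with probability }s_{l-2}/s_{l-1},\\
 u_l&\text{otherwise,}\end{cases}\qquad
 X_{k+1}=\begin{cases}u_1&\text{with probability }s_{k-1},\\
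 0&\text{otherwise.}\end{cases}
\]

\paragraph{The prophet's cost.}
The tail $\Pr[Y>x]$ equals $s_{k-1}$ on $[0,u_k)$, and $s_{j-1}$ on
$[u_{j+1},u_j)$. Thus
\[
 \mu:=\E[Y]=s_{k-1}u_k+\sum_{j=1}^{k-1}s_{j-1}d_j.
\]
Since $c=s_j^2-2s_{j-1}$, we have $(s_{j-1}+c)d_j=s_j^2d_j-s_{j-1}d_j$. The last
term is $s_{j-1}^2d_{j-1}$ for $j\ge2$, and $0$ for $j=1$. The sum telescopes, and
\begin{equation}\label{eq:id}
 \mu+cu_1=(s_{k-1}+c)u_k+s_{k-1}^2d_{k-1}=(c+2s_{k-1}-s_{k-1}^2)u_k=\Delta_ku_k.
\end{equation}

\paragraph{The optimal online cost.}
Suppose that leaving a block without stopping costs $u_j$, where $1\le j<k$. We
claim that the optimal cost on entering the block is $u_{j+1}$. Let $w_l$ be the
optimal cost after rejecting $X_l$. We show by downward induction that
\[
 w_l=u_l+s_{l-1}(u_j-u_{l-1})\qquad(j+1\le l\le k).
\]
For $l=k$ this says $w_k=s_{k-1}u_j$, which is true. If it holds for some
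$l\ge j+2$, then $u_l\le w_l\le u_1$, and
\[
 w_{l-1}=\E[\min\{X_l,w_l\}]=u_l+s_{l-2}(u_j-u_{l-1})
 =u_{l-1}+s_{l-2}(u_j-u_{l-2}).
\]
The last step uses $d_{l-1}=s_{l-2}d_{l-2}$. Hence $w_{j+1}=u_{j+1}$. The
variables $X_1,\dots,X_{j+1}$ are never smaller than $u_{j+1}$, which proves the
claim. So an algorithm that must stop by the last copy of $X_1$ has optimal cost
$u_k$.

\paragraph{The choice of $c$.}
The ratio $u_1/\mu$ is continuous in $c$. As $c\to0$ we have $u_1\to1$ and
$\mu\to0$. As $c\to c_{k-1}$ we have $s_{k-1}\to1$ and $u_k\to\infty$, while the
$d_j$ stay bounded, so $u_1/\mu\to1$. Choose $c$ with $u_1/\mu=M$. After scaling
by $1/\mu$, Lemma~\ref{lem:deadline} and \eqref{eq:id} give
$\rho_k^{\blk}(M)\ge u_k/\mu=(1+cM)/\Delta_k$.
\end{proof}

\begin{corollary}
If $0<\epsilon\le1$ and $R>1$, then
\[
 \log\log(4R)-1\le K^{\blk}(M,\epsilon)\le\lceil\log\log(4R)\rceil+1.
\]
\end{corollary}
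\begin{proof}
For the upper bound take $c=c_{k-1}$, so that $\Delta_k=1+c$ and
$\rho_k^{\blk}(M)\le1+c(M-1)$. From $s_{k-1}=1$ and $s_{j-1}/2\le(s_j/2)^2$ we get
$c=s_1^2\le4\cdot2^{-2^{k-1}}$. This is at most $1/R$ when
$k\ge\log\log(4R)+1$.

For the lower bound let $k=K^{\blk}$, which is at least $2$ because $R>1$. Let $c$
attain the minimum in \eqref{eq:block}. Then $c\le s_{k-1}^2\le1$ and
$\Delta_k\le\min\{2s_{k-1},1+c\}$. The inequality $1+cM\le(1+\epsilon)\Delta_k$
therefore gives $s_{k-1}\ge1/4$ and $cR\le2$. For $j\ge2$ we have
$c\le s_{j-1}$, so $(s_j/3)^2\le s_{j-1}/3$. Hence $c\ge9\cdot12^{-2^{k-1}}$, and
$4R\le16^{2^{k-1}}$.
\end{proof}

\begin{corollary}\label{cor:max}
For independent nonnegative rewards arriving in $k\ge1$ blocks, the optimal
competitive ratio against the expected maximum of one copy is $1/(1+c_k)$.
\end{corollary}
\begin{proof}
Rank the observations by decreasing reward. Use the $k$ thresholds of the rule
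for $k+1$ blocks with $c=c_k$, and accept the first eligible observation. Since
$\Delta_{k+1}=1+c_k$, Theorem~\ref{thm:blkup} gives $Q\ge(1-S)/(1+c_k)$.
Integrating the tails proves the guarantee.

Conversely, take the instance of Theorem~\ref{thm:blklow} for $k+1$ blocks, with
any $c<c_k$, and use the rewards $u_1-X_i$. The optimal reward from $k$ blocks is
$u_1-u_{k+1}$, and the prophet gets $u_1-\mu$. By \eqref{eq:id} and
$\Delta_{k+1}\le1+c$, we have $u_1-\mu\ge(1+c)(u_1-u_{k+1})$. Let $c\to c_k$.
\end{proof}

\section{Bounds for i.i.d.\ instances}\label{sec:iid}

\begin{theorem}\label{thm:iid}
If $0<\epsilon\le1$ and $R\ge3$, then $K^{\iid}(M,\epsilon)=\ln\ln R+O(1)$, with
an absolute implied constant.
\end{theorem}
\begin{proof}
The optimal cost $v_N$ with $N$ observations satisfies $v_1=\E[X_1]$ and
\[
 v_{N+1}=\E[\min\{X_1,v_N\}]=\int_0^{v_N}\Pr[Y>x]^{1/n}\,dx.
\]

\paragraph{Upper bound.}
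Put $\tau=\max\{\epsilon/2,\E[(Y-1)^+]\}$ and $w_N=(v_N-1)^+/\tau$. H\"older's
inequality on $[1,v_N]$ gives $w_{N+1}\le w_N^{1-1/n}$, and $w_1\le2R$. Hence
$v_N\le1+2\tau$ for $N=1+n\lceil\ln\log(2R)\rceil$. If $\tau=\epsilon/2$, we are
done. Otherwise $\tau=\E[(Y-1)^+]=\E[(1-Y)^+]$. As long as $v_N\ge1$, we then have
\[
 v_N-v_{N+1}\ge\int_0^1\big(1-\Pr[Y>x]^{1/n}\big)\,dx\ge\tau/n.
\]
Two further blocks bring the cost down to at most $1$.

\paragraph{Lower bound.}
We may assume $R\ge18$. Let $W$ take values in $[e,R]$, with
$\Pr[W>x]=(x\ln^2x)^{-1/n}$ for $e\le x<R$. The minimum of $n$ copies of $W$ has
expectation at most $e+1<4$. Following the affine reduction of \cite{AB}, let the
costs be distributed as $1+\epsilon W$. They lie in $[1,M]$, so the parameter is
at most $M$. A $(1+\epsilon)$-competitive algorithm must select a copy of $W$ with
expectation at most $5+4\epsilon\le9$.

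Let $v_N$ now denote the optimal costs for $W$, and put $\ell_N=\ln v_N\ge1$. For
large $n$ we have $v_1\ge R/2$. Since the tail of $W$ is nonincreasing,
\[
 \ell_{N+1}\ge\ell_N-\frac{\ell_N+2\ln\ell_N}n.
\]
Letting $n\to\infty$, the number of blocks needed to reach $v_N\le9$ is at least
\[
 \int_{\ln9}^{\ln(R/2)}\frac{d\ell}{\ell+2\ln\ell}=\ln\ln R-O(1).\qedhere
\]
\end{proof}

\section{Conclusion}

We determined the competition complexity of the min-prophet problem exactly in
the block model, and to within one copy in random order. In both models the
number of copies is governed by $(M-1)/\epsilon$. In random order the formula
$K=\kappa$ holds when $\kappa\ge k_0$ and $\epsilon\ge500/\kappa^2$, and it can
fail when $\epsilon\le1/(4\kappa^2)$.

We have not decided between $\kappa$ and $\kappa+1$ in every remaining case. Doing
so would require the exact random-order ratio for small $k$, and for errors below
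order $1/k^2$, where instances with more than two variables matter.

\end{document}
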